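# Conflict-Free Guarding of Polygons with Holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the *Conflict-Free Chromatic Art Gallery Problem*, colored guards are placed in a polygon so that every point sees some color exactly once. It is known that $O(\log n)$ colors suffice for simple polygons with $n$ vertices. We settle the problem for polygons with holes: $\Theta(\log^2 n)$ colors are always sufficient and sometimes necessary. The lower bound holds even for orthogonal polygons, and the upper bound comes with a polynomial-time algorithm. We obtain the same tight bound for polyhedra and for vertex guards that may carry several colors.

## 1 Introduction

Art gallery problems ask what it takes to watch every point of a polygonal region. In the classical version the cost is the number of guards, and Chvátal [7] showed that $\lfloor n/3\rfloor$ is the worst case for a simple $n$-gon. When the guards are radio beacons, the scarce resource is frequencies instead. A receiver can use a beacon only if no other beacon in its line of sight transmits on the same frequency.

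This led Bärtschi and Suri [5] to the following question. We may place any number of guards and give each a color. How many colors are needed so that every point of the polygon sees exactly one guard of some color?

The known upper bounds concern simple polygons. They rest on a tree-like partition into pieces, which limits the sight lines between different pieces. Obstacles destroy this structure. For polygons with holes, we know of no published polylogarithmic upper bound, and of no lower bound beyond the one for simple polygons. In this paper we determine the answer up to a constant factor.

### Related Work

Conflict-free colorings were introduced by Even, Lotker, Ron and Smorodinsky [9]. For guarding, Bärtschi and Suri [5] proved that $O(\log^2 n)$ colors suffice for simple polygons, and Bärtschi et al. [3] improved this to $O(\log n)$. Hoffmann et al. [13] gave a lower bound of $\Omega(\log\log n/\log\log\log n)$. For vertex guards in simple polygons, $O(\log^2 n)$ colors suffice. This was shown in [3] with several guards per vertex, and by Çağırıcı et al. [6] with at most one.

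If all guards visible from a point must have different colors, a linear number of colors may be needed [8]. That variant is NP-hard in polygons with holes [10].

The order $\log^2 n$ is familiar from problems without geometry. It is the worst-case number of rounds for broadcasting in a radio network of radius two, by results of Bar-Yehuda, Goldreich and Itai [2] and of Alon, Bar-Noy, Linial and Peleg [1]. It is also the largest conflict-free chromatic number of closed neighborhoods in an $n$-vertex graph [11, 14]. Bärtschi and Grandoni [4] obtained polylogarithmic bounds for hypergraphs whose vertices may receive several colors.

### Our Results

Our main result is that some orthogonal polygons with holes require $\Omega(\log^2 n)$ colors. In particular, the $O(\log n)$ bound of [3] does not extend to polygons with holes.

The combinatorial core of the proof is the set system of Alon et al. [1]. The difficulty is to enforce it geometrically, because guards may stand anywhere. A guard may hide next to the point it serves, or aim at that point through a narrow gap.

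We also give a matching upper bound, by a short adaptation of the sampling technique of [2, 4]. Table 1 gives an overview, using the notation of Section 2.

## 2 Preliminaries

Polygons are closed sets, and their vertices include those of the holes. Two points of a polygon $P$ *see* each other if the segment between them lies in $P$.

A *guarding* is a finite set of points of $P$, the *guards*, each with one color. It is *conflict-free* if every point of $P$ sees exactly one guard of some color. Let $\chi(P)$ be the least number of colors in a conflict-free guarding of $P$. Let $\boldsymbol{c}(n)$ be the maximum of $\chi(P)$ over all polygons with at most $n$ vertices, holes allowed.

Throughout, the *slope* of a vector $(x,y)$ is $x/y$, so vertical lines have slope $0$.

| Setting | Lower bound | Upper bound |
|---|---|---|
| simple polygons (earlier work) | $\Omega(\log\log n/\log\log\log n)$ [13] | $O(\log n)$ [3] |
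| polygons with holes, orthogonal or general | $\Omega(\log^2 n)$, Theorem 8 | $O(\log^2 n)$, Theorem 9 |
| with holes, vertex guards with several colors | $\Omega(\log^2 n)$, Theorem 10 | $O(\log^2 n)$, Theorem 10 |
| polyhedra in $\mathbb R^3$ | $\Omega(\log^2 n)$, Theorem 11 | $O(\log^2 n)$, Theorem 11 |

*Table 1. Worst-case numbers of colors.*

## 3 Bounds for Conflict-Free Guard Numbers

### 3.1 Lower Bound for $\boldsymbol{c}(n)$

We surround many *witness* points by tiny *cages*. Each cage has windows in a prescribed set of directions, called its *pattern*. The cages stand in short horizontal rows, one row at each site of a large grid.

Given any guarding, we find a group of neighboring witnesses that contains all patterns and has two properties.

- For each color, distant guards of that color are available to all of these witnesses in the same set of directions.
- If a color occurs near the group, then every witness of the group sees at least two distant guards of that color.

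For such a group, each color acts like a fixed set of directions. We choose the patterns so that few sets cannot serve them all.

#### 3.1.1 A Hard Family of Patterns

Let $L$ be a sufficiently large integer, and set
$$K=16^L,\qquad t=\lfloor L^2/34\rfloor,\qquad R=K^3 .$$
Let $D^-=\{-K,\dots,-1\}$, $D^+=\{0,\dots,K-1\}$ and $D=D^-\cup D^+$. We call the elements of $D$ *slots*.

Part (i) of the following lemma and its proof are due to Alon et al. [1]. We include the argument because we need (ii) for the same family.

**Lemma 1.** *There are sets $S_1,\dots,S_R\subseteq D$, called patterns, with the following properties.*

*(i) For all $T_1,\dots,T_t\subseteq D$ there is a pattern $S$ with $|S\cap T_c|\ne1$ for every $c$.*

*(ii) Let $H\in\{D^-,D^+\}$ and $\varphi(d)=\lfloor ad+b\rfloor$, where $a\in[\frac12,1]$, $b\in\mathbb R$ and $\varphi(H)\subseteq D$. Then $|\varphi(S\cap H)\cap S'|\ge2$ for all patterns $S,S'$, equal or not.*

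*Proof.* Draw the patterns independently. For each, choose $j\in\{1,\dots,L\}$ uniformly, and include every slot independently with probability $p=2^{-j}$. Note that $K^{-1/4}\le p\le\frac12$. We show that each property fails with probability $o(1)$ as $L\to\infty$.

(i) Fix $T_1,\dots,T_t$. Order these sets greedily, so that $T_i$ minimizes
$$x_i=|T_i\setminus(T_1\cup\dots\cup T_{i-1})|$$
among the sets not yet listed. Put $y_i=\max(x_1,\dots,x_i)$.

Consider a random pattern $S$ with a given value of $p$. Let $r$ be the number of indices with $py_i\le8$, and let $U=T_1\cup\dots\cup T_r$. Then
$$\Pr[S\cap U=\emptyset]=(1-p)^{|U|}\ge\exp\Big(-\sum_{i\le r}2py_i\Big).$$

For $i>r$ we have $y_i=x_k$ for some $k$ with $r<k\le i$. The set $T_i$ was available in step $k$, so $|T_i\setminus U|\ge y_i$. Put $\lambda=py_i>8$. Chebyshev's inequality gives
$$\Pr\big[|S\cap(T_i\setminus U)|\ge2\big]\ge1-\frac{\lambda}{(\lambda-1)^2}\ge1-\frac4\lambda\ge e^{-8/\lambda}.$$
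These events are increasing and depend only on slots outside $U$. Harris's inequality [12] states that increasing events in a product space are positively correlated. Hence $S$ meets no $T_i$ in exactly one slot with probability at least $\exp(-\sum_i f(py_i))$, where $f(\lambda)=2\lambda$ for $\lambda\le8$ and $f(\lambda)=8/\lambda$ otherwise.

For every $y\ge0$, two geometric series give $\sum_j f(2^{-j}y)\le32+2$. We average over $j$ and apply Jensen's inequality. The resulting probability is at least $e^{-34t/L}\ge1/K$. There are $2^{2Kt}$ choices of $T_1,\dots,T_t$, so (i) fails with probability at most $2^{2Kt}e^{-R/K}=o(1)$.

(ii) The restriction of $\varphi$ to $H$ is determined by the position of $(a,b)$ relative to the $O(K^2)$ lines $ad+b=e$, for $d\in H$ and integers $|e|\le K$. Thus there are $O(K^4)$ restrictions. Fix one.

Since $a\ge\frac12$, each slot has at most two preimages. Each of the $K$ sets $\{d,\varphi(d)\}$ with $d\in H$ therefore meets at most four others, and at least $K/5$ of them are pairwise disjoint. Condition on the values of $p$ for $S$ and $S'$. For the disjoint sets, the events "$d\in S$ and $\varphi(d)\in S'$" are independent, and each has probability at least $K^{-1/2}$. Fewer than two of them occur with probability $e^{-\Omega(\sqrt K)}$. A union bound over $O(R^2K^4)$ cases completes the proof. ∎

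Taking the identity for $\varphi$ in (ii) shows that every pattern has at least two slots in each of $D^-$ and $D^+$.

#### 3.1.2 The Construction of $P_L$

We use the parameters
$$B=1500\,tK^2,\qquad \beta=\frac1{80KB},\qquad \Lambda=8tK,\qquad \Lambda'=\frac{72\Lambda}{\beta},$$
$$M=\Lambda(8\Lambda'+8),\qquad m=MR,\qquad \rho=\tau=\frac{\beta}{1000},\qquad \delta=\frac{\rho}{100m}.$$
One more parameter, $0<\varepsilon\le\delta$, is fixed in Lemma 2.

**Cages.** The *window* of slot $d$ is the interval
$$W_d=\Big[\frac{d+1/20}{K},\ \frac{d+19/20}{K}\Big].$$
The *unit cage* with pattern $S$ consists of the following closed rectangles.

- The *top plates* are what remains of $[-1-\tau,1+\tau]\times[1,1+\tau]$ after deleting, for each $d\in S$, the open vertical strip over the interior of $W_d$.
- The *bottom plates* are the reflections of the top plates in the origin.
- The two *walls* are $[1,1+\tau]\times[-1-\tau,1+\tau]$ and its reflection in the origin.

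The union of these rectangles consists of $2|S|$ disjoint simple orthogonal polygons, which will be holes. A cage *blocks* a segment or ray that meets the interior of this union.

A ray from the origin is unblocked exactly if its slope lies in
$$W'_d=\{\sigma:\ \sigma\in W_d\text{ and }(1+\tau)\sigma\in W_d\}$$
for some $d\in S$. The intervals $W'_d$ are pairwise disjoint, and their endpoints are within $\tau$ of those of $W_d$.

**Sites.** The *sites* are the points $(i+\beta j,\ j)$ for integers $0\le i,j<B$. Let $\sigma_0$ be the slope between two sites at different heights. Then $\sigma_0-\beta$ is a fraction with denominator less than $B$. Such a fraction differs from any multiple of $1/(40K)$ by $0$ or by at least $2\beta$. Hence
$$\Big|\sigma_0-\frac{k}{40K}\Big|\ge\beta\qquad\text{for all }k\in\mathbb Z. \tag{1}$$

**Rows.** At each site $z$ we place a *row* of witnesses $w_1,\dots,w_m$, with $w_k$ within distance $\delta$ of $z+(k\rho/m,0)$. We choose the witnesses of all rows in general position. That is, no three are collinear, and no three lines spanned by witnesses meet in a point other than a witness.

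Each row is divided into $M$ *groups* of $R$ consecutive witnesses. The witnesses of each group receive the patterns $S_1,\dots,S_R$. We center at each witness the unit cage with its pattern, scaled by $\varepsilon$.

The polygon $P_L$ is the square $[-2,B+2]^2$ with the holes of all cages. It is orthogonal and has $O(KB^2m)=O(t^5K^{13})$ vertices, which is at most $K^{14}$.

For $g\in P_L$, fix a witness nearest to $g$, and call its cage the *home cage* of $g$.

**Lemma 2.** *If $\varepsilon$ is small enough, the following holds for every $g\in P_L$. There are at most two witnesses $w$ for which $gw$ is blocked by a cage other than the home cage of $g$ and the cage of $w$.*

*Proof.* Suppose there are counterexamples $g_\varepsilon$ for a sequence $\varepsilon\to0$. After passing to a subsequence, they converge to a point $g$. We may also assume that they share the center $u$ of their home cage, three distinct witnesses $w_1,w_2,w_3$, and the centers $u_i\notin\{u,w_i\}$ of the blocking cages. In the limit, $u$ is a witness nearest to $g$, and $u_i$ lies on the segment $gw_i$.

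If $g$ is a witness, then $g=u$, and $u,u_1,w_1$ are three collinear witnesses. This is impossible.

Otherwise, $g$ is a non-witness on all three lines $u_iw_i$. These lines are distinct: if two coincided, then two witnesses would each lie strictly between $g$ and the other. This again contradicts general position. ∎

We fix such an $\varepsilon$.

#### 3.1.3 The Analysis of $P_L$

Fix a guarding of $P_L$ with colors $1,\dots,t$. We even allow several guards at the same point. A guard is *near* a site if their distance is at most $1/3$, and *far* from it otherwise.

**Definition 3.** A guard $g$ is *exposed* to a witness $w$ *through slot $d$* if the slope of $gw$ lies in $W'_d$, and no cage other than that of $w$ blocks $gw$.

Thus a witness with pattern $S$ sees a guard far from its site exactly if that guard is exposed to it through a slot of $S$.

**Near guards.** We first show that a guard cannot hide in its home cage.

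Call the $6K$ odd multiples of $1/(6K)$ in $[-1,1]$ *special slopes*. Each window $W_d$ contains three of them, and every slope within $1/(20K)$ of one of these three lies in $W'_d$.

A special slope $\theta$ is *up-clear* for $g$ if the home cage of $g$ blocks no upward ray from $g$ with slope within $1/(20K)$ of $\theta$. We define *down-clear* in the same way. Let $D(g)$ be the set of slots whose window contains an up-clear or down-clear slope for $g$.

**Lemma 4.** *For every $g\in P_L$ and every pattern $S'$, we have $|D(g)\cap S'|\ge2$.*

*Proof.* Use coordinates in which the home cage is the unit cage, say with pattern $S$, and write $g=(x,y)$. Reflection in the origin preserves both the cage and all slopes. Up to this reflection, there are three cases.

- *$y\ge1+\tau$ or $x\ge1+\tau$.* No upward ray with slope in $[0,1]$ is blocked, so $D^+\subseteq D(g)$.

- *$1<y<1+\tau$ and $x\in W_d$ for some $d\in S$.* If $x$ is in the left half of $W_d$, no upward ray with slope in $[0,1]$ is blocked. Otherwise, no upward ray with slope in $[-1,0]$ is blocked. So $D(g)$ contains $D^+$ or $D^-$.

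- *$|x|\le1$ and $-1\le y\le0$.* Put $a=1/(1-y)\in[\frac12,1]$. Let $H=D^+$ if $x\ge0$, and $H=D^-$ otherwise. For $d\in H$, let $\mu_d=(d+\frac12)/K$ be the midpoint of $W_d$. The slope from $g$ to $(\mu_d,1)$ is $\sigma=a(\mu_d-x)\in(-1,1)$. Hence $\varphi(d)=\lfloor K\sigma\rfloor$ is a map as in Lemma 1(ii).

  The window of $\varphi(d)$ contains a special slope $\theta$ with $|\theta-\sigma|\le1/(6K)$. An upward ray from $g$ with slope within $1/(20K)$ of $\theta$ reaches height $1$ at distance at most
  $$2\Big(\frac1{6K}+\frac1{20K}\Big)=\frac{26}{60K}$$
  from $(\mu_d,1)$. It then moves sideways by at most $\tau<1/(60K)$ before reaching height $1+\tau$. The window $W_d$ has half-width $27/(60K)$, so the ray is unblocked if $d\in S$. Thus $\varphi(S\cap H)\subseteq D(g)$.

In each case the claim follows from Lemma 1(ii). ∎

Next we find a site at which every near guard is accompanied by many far guards of its color.

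**Lemma 5.** *There is a site $z$ with the following property. For every guard $g$ near $z$ and every $d\in D(g)$, some guard of the same color is far from $z$ and exposed through $d$ to all but at most two witnesses of the row at $z$.*

*Proof.* Fix a color $c$ and a special slope $\theta$. Partition the sites into *chains*, where two sites are in the same chain if their indices $(i,j)$ differ by a multiple of the integer vector $(60K\theta,\,60K)$. The lowest site of a chain lies in one of the $60K$ lowest grid rows, or in one of the $60K$ outermost columns on one fixed side. So there are at most $120KB$ chains.

Mark each site that has a near guard of color $c$ for which $\theta$ is up-clear. Discard the lowest marked site of each chain.

Suppose that $z$ is marked and not discarded. Let $g'$ be a guard responsible for a lower marked site in its chain, and let $w$ be a witness at $z$. Then $g'$ is far from $z$, and
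$$w-g'=60K\ell\,(\theta+\beta,\,1)+e$$
for some integer $\ell\ge1$ and some vector $e$ of length at most $1/2$. The slope of $g'w$ differs from $\theta$ by at most $\beta+1/(59K)<1/(20K)$. It therefore lies in $W'_d$ for the slot $d$ with $\theta\in W_d$, and the home cage of $g'$ does not block $g'w$. By Lemma 2, $g'$ is exposed through $d$ to all but at most two such $w$.

Do the same for down-clear slopes, discarding the highest marked site of each chain. Over all $c$ and $\theta$, we discard at most
$$t\cdot6K\cdot2\cdot120KB<B^2$$
sites. Any remaining site has the required property. ∎

**Far guards.** Fix $z$ as in Lemma 5, with row $w_1,\dots,w_m$. For a guard $g$ far from $z$, let $J(g,d)$ be the set of indices $k$ such that $g$ is exposed to $w_k$ through $d$.

A *run* of a set of indices is a maximal interval contained in it. A run is *inner* if it contains neither $1$ nor $m$. The next lemma limits how precisely a far guard can aim.

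**Lemma 6.** *There is a set $J^*(g,d)\supseteq J(g,d)$, with at most two additional elements, for which at least one of the following holds.*

*(a) Its complement in $\{1,\dots,m\}$ lies in an interval of at most $m/\Lambda$ indices.*

*(b) Each of its inner runs has at least $m/\Lambda'$ elements.*

*Proof.* Let $\sigma_k$ be the slope of $gw_k$, and let $u$ be the center of the home cage of $g$. Call $k$ *shaded* if $u\ne w_k$ and the home cage blocks $gw_k$. Let $J^*$ be the set of unshaded $k$ with $\sigma_k\in W'_d$. It contains $J(g,d)$, and by Lemma 2 it has at most two more elements.

We may assume that $\sigma_k\in W'_d$ for some $k$, since otherwise $J^*$ is empty and (b) holds.

*Step 1: the slopes are almost evenly spaced.* Since $g$ is far from $z$ and some $|\sigma_k|$ is at most $1$, the vertical distance $Y$ between $g$ and $z$ is at least $1/5$. The slopes from $g$ to the points $z+(k\rho/m,0)$ form an arithmetic progression with step $\eta=\rho/(mY)$ in absolute value. Moving such a point by at most $\delta$ changes its slope by at most $4\delta/Y=\eta/25$. Thus $\sigma_1,\dots,\sigma_m$ is monotone, and
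$$\tfrac12\eta\,|k-k'|\ \le\ |\sigma_k-\sigma_{k'}|\ \le\ 2\eta\,|k-k'|\ \le\ 10\rho. \tag{2}$$

Suppose that no $k$ with $\sigma_k\in W'_d$ is shaded. As $W'_d$ is longer than $10\rho$, the set $J^*$ is then an interval containing $1$ or $m$, and (b) holds. From now on, assume that some such $k$ is shaded.

*Step 2: only shading matters.* A line through this $w_k$ with slope in $[-1,1]$ meets the cage of $u$. Two witnesses whose sites have the same height are at least $98\delta$ apart horizontally and at most $2\delta$ apart vertically. Since $\varepsilon\le\delta$, the site of $u$ must have a different height from $z$.

Let $\sigma_0$ be the slope between these two sites. The segment $gw_k$ passes within $2\rho$ of both, so $|\sigma_k-\sigma_0|\le8\rho$. By (2), all of $\sigma_1,\dots,\sigma_m$ are within $20\rho$ of $\sigma_0$. By (1), the endpoints of $W'_d$ are at least $\beta-\tau>20\rho$ away from $\sigma_0$. Hence all these slopes lie in $W'_d$, and $J^*$ is exactly the set of unshaded indices.

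Let $k_1$ and $k_2$ be the first and last shaded indices. If $k_2-k_1<m/\Lambda$, then (a) holds. So assume that $k_2-k_1\ge m/\Lambda$. Consider an inner run of $J^*$, lying between shaded indices $k<k'$.

*Step 3: gaps in the shadow are not too narrow.* Consider the upward rays from $g$ if the row is above $g$, and the downward rays otherwise. The cage of $u$ lies on the same side of the row as $g$. It therefore blocks a segment $gw_i$ exactly if it blocks the ray from $g$ through $w_i$.

For each rectangle of this cage, the slopes of the rays meeting its interior form an open interval. A ray whose slope is an endpoint of this interval passes through a corner of the rectangle other than $g$.

Between $\sigma_k$ and $\sigma_{k'}$ there is a maximal interval $[s,s']$ of unblocked slopes. Here $s$ is the right end of the interval of some rectangle $X$, and $s'$ is the left end of the interval of another rectangle $X'$. These two intervals are disjoint. Let $v$ and $v'$ be the corresponding corners.

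In the coordinates of the unit cage, every corner is within $\tau$, in each coordinate, of a unique point $(i/(20K),\pm1)$ with $i\in\mathbb Z$. We call this point its *anchor*.

The anchors of $v$ and $v'$ differ. Otherwise, $X$ and $X'$ would be a wall and a plate overlapping in a corner square of the cage, with $v$ a vertex of that square. A ray through the interior of the square near $v$ would then meet the interiors of both rectangles, although their intervals are disjoint.

Let $(\Delta_x,\Delta_y)\neq(0,0)$ be the difference of the two anchors. Then $\Delta_x$ is a multiple of $1/(20K)$ and $\Delta_y\in\{0,\pm2\}$. We have $|\Delta_x-\sigma_0\Delta_y|\ge2\beta$, directly if $\Delta_y=0$ and by (1) otherwise.

Return to the original coordinates, and put $\xi(q)=q_x-sq_y$. Then
$$|\xi(v')-\xi(v)|\ge\varepsilon(2\beta-40\rho-4\tau)\ge\varepsilon\beta .$$
On the other hand, $\xi(v)=\xi(g)$ and $\xi(v')-\xi(g)=(s'-s)(v'_y-g_y)$. Let $\omega\varepsilon$ be the vertical distance between $g$ and $u$. We obtain
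$$s'-s\ge\frac{\beta}{\omega+2}. \tag{3}$$
Since $s'-s\le10\rho=\beta/100$, this also gives $\omega\ge98$.

*Step 4: comparison with the whole shadow.* The segments $gw_{k_1}$ and $gw_{k_2}$ meet the cage in points $q$ and $q'$, whose coordinates differ by at most $4\varepsilon$. The identity from Step 3, with $\sigma_{k_1}$ in place of $s$, gives $|\sigma_{k_1}-\sigma_{k_2}|\,|q'_y-g_y|\le8\varepsilon$. Hence
$$|\sigma_{k_1}-\sigma_{k_2}|\le\frac8{\omega-2}\le\frac9{\omega+2}.$$
Combining this with (2) and (3) yields
$$2\eta\,(k'-k)\ \ge\ s'-s\ \ge\ \frac\beta9\cdot\frac\eta2\,(k_2-k_1).$$
The run therefore has $k'-k-1\ge(k'-k)/2\ge\beta m/(72\Lambda)=m/\Lambda'$ elements. This proves (b). ∎

Let $Q(c,d)$ be the union of the sets $J(g,d)$ over all guards $g$ of color $c$ that are far from $z$. We identify each group with its set of indices.

**Lemma 7.** *There is a group at $z$ that, for every color $c$ and slot $d$, is either contained in $Q(c,d)$ or disjoint from it.*

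*Proof.* Fix $c$ and $d$, and call a group *mixed* if it has indices both inside and outside $Q(c,d)$. We show that at most $2M/\Lambda$ groups are mixed.

Suppose first that some far guard of color $c$ satisfies Lemma 6(a). Then all but two of the indices outside $Q(c,d)$ lie in an interval of $m/\Lambda$ indices. At most $M/\Lambda+4\le2M/\Lambda$ groups are mixed.

Otherwise, all far guards of color $c$ satisfy (b). From the runs of their sets $J^*(g,d)$, choose a minimal subfamily with the same union. By minimality, each index lies in at most two chosen runs, at most one chosen run contains $1$, and at most one contains $m$. Hence at most $2\Lambda'+2$ runs are chosen.

For each chosen run, taken from $J^*(g,d)$ say, mark its two ends and its at most two elements outside $J(g,d)$. A group without a marked index is either disjoint from all chosen runs or contained in one. In the first case it is disjoint from $Q(c,d)$, and in the second it is contained in $Q(c,d)$. So at most $8\Lambda'+8=M/\Lambda$ groups are mixed.

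There are $2Kt$ pairs $(c,d)$. In total, at most $4KtM/\Lambda=M/2$ groups are mixed for some pair. ∎

We can now combine the two parts of the analysis.

**Theorem 8.** *$\boldsymbol{c}(n)=\Omega(\log^2n)$. This holds even for orthogonal polygons, and even if several guards may share a position.*

*Proof.* We show that the fixed guarding of $P_L$ is not conflict-free. Take the group from Lemma 7. Let $T_c$ be the set of slots $d$ for which this group is contained in $Q(c,d)$. By Lemma 1(i), the group has a witness $w$ whose pattern $S$ satisfies $|S\cap T_c|\ne1$ for every color $c$. Consider any color $c$.

- Suppose that $|S\cap T_c|\ge2$. Then $w$ sees guards of color $c$ through two different slots. These guards are distinct, because the windows are disjoint.

- Suppose that $S\cap T_c=\emptyset$. By the choice of the group, $w$ sees no guard of color $c$ that is far from $z$. Assume that some guard $g$ of color $c$ is near $z$. The group has more than two witnesses, so by Lemma 5 it meets $Q(c,d)$ for every $d\in D(g)$. Hence $D(g)\subseteq T_c$. Lemma 4 then gives $|S\cap T_c|\ge2$, a contradiction. So $w$ sees no guard of color $c$ at all.

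Thus $w$ sees no color exactly once, and $\chi(P_L)>\lfloor L^2/34\rfloor$. For large $n$, choosing the largest $L$ with $16^{14L}\le n$ proves the theorem. ∎

### 3.2 Upper Bound for $\boldsymbol{c}(n)$

The approach is to give each color its own set of candidate positions, which together see the whole polygon. We then thin out each set at a random rate, as in [2, 4].

**Theorem 9.** *Every polygon with $n$ vertices, holes allowed, has a conflict-free guarding with $O(\log^2n)$ colors. Such a guarding can be computed in deterministic polynomial time.*

*Proof.* Triangulate $P$ into $N<2n$ triangles. For bounded $n$, use one guard and one color per triangle. Otherwise, put $\ell=\lfloor\log_2N\rfloor+1$ and $k=\lceil56\,\ell\ln n\rceil$, and assume that $n$ is large enough that $k\le n$.

For each of $k$ colors, choose one candidate in the interior of every triangle, with all candidates distinct. Independently for each color, choose $j\in\{1,\dots,\ell\}$ uniformly. Keep each candidate of that color independently with probability $2^{-j}$.

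Fix $x\in P$ and a color. The number $s$ of candidates of this color that $x$ sees satisfies $1\le s\le N$. With probability $1/\ell$ we have $2^{j-1}\le s<2^j$. In that case, exactly one of these candidates is kept with probability
$$s\,2^{-j}(1-2^{-j})^{s-1}\ge\frac12\cdot\frac14 .$$
Hence $x$ sees no color exactly once with probability at most $(1-\frac1{8\ell})^k\le n^{-7}$.

Consider the lines that support an edge of $P$ or join a candidate to a vertex. There are $O(n^3)$ of them, so their arrangement has $O(n^6)$ faces of all dimensions. The polygon and the visibility region of each candidate are unions of faces. It thus suffices to serve one point from each face in $P$. By the union bound, this succeeds with probability $1-O(1/n)$.

For the algorithm, process the colors one at a time. For each color, the method of conditional expectations finds $j$ and a set of candidates that serve at least a $1/(8\ell)$ fraction of the remaining faces. All required probabilities have the explicit product form above. After $k$ colors, no face remains. ∎

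Theorems 8 and 9 together give $\boldsymbol{c}(n)=\Theta(\log^2n)$.

## 4 Other Variants

Theorem 8 allows guards to coincide, and the proof of Theorem 9 uses little geometry. This yields tight bounds in two further settings.

### 4.1 Vertex Guards with Several Colors

In this variant, studied for simple polygons in [3], guards must stand at vertices, but a vertex may hold guards of several colors.

**Theorem 10.** *In this variant, polygons with at most $n$ vertices, holes allowed, require $\Theta(\log^2n)$ colors in the worst case.*

*Proof.* The lower bound follows from Theorem 8. For the upper bound, take all vertices as the candidates of every color in the proof of Theorem 9. Every point sees between $1$ and $n$ of them, and the rest of the proof is unchanged. ∎

### 4.2 Polyhedra

**Theorem 11.** *Polyhedra in $\mathbb R^3$ of arbitrary genus with at most $n$ faces require $\Theta(\log^2n)$ colors for point guards in the worst case.*

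*Proof.* Two points of the prism $P_L\times[0,1]$ see each other exactly if their projections to $P_L$ do. A conflict-free guarding of the prism therefore projects to one of $P_L$, possibly with coinciding guards. Theorem 8 gives the lower bound.

For the upper bound, the planes of the faces cut the polyhedron into $O(n^3)$ convex cells. These replace the triangles in the proof of Theorem 9. The visibility region of each candidate is a Boolean combination of $n^{O(1)}$ half-spaces. The union bound therefore again ranges over $n^{O(1)}$ faces of an arrangement, and $O(\log^2n)$ colors suffice. ∎

## 5 Conclusion

Holes raise the worst-case number of colors for conflict-free guarding from $O(\log n)$ to $\Theta(\log^2n)$. Several questions remain.

Our polygons have a linear number of holes. How does the answer depend on the number $h$ of holes? In particular, do $O(\log n+\log^2(h+1))$ colors always suffice? Does a polylogarithmic bound hold in polygons with holes if guards stand at vertices and each vertex has at most one color? Finally, our prisms have large genus. Are $\Omega(\log^2n)$ colors also needed for some polyhedra homeomorphic to a ball?
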